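\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gl.dim.}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}[1]{\widehat{#1}}

\begin{document}
\title[Auslander regularity and the residue field]{Auslander regularity of $p$-adic Banach algebras via the residue field}
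\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bode's theorem on the Auslander regularity and the global dimension of completed enveloping algebras, completed Weyl algebras and norm-completed distribution algebras. A Gr\"obner basis argument allows us to reduce modulo the maximal ideal even when the valuation is not discrete, and Bernstein's inequality follows from Noether normalization along a Lagrangian subspace.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a field $K$ of characteristic zero which is complete for a nonarchimedean absolute value and has residue characteristic $p>0$. We write $R$ for its ring of integers, $\m$ for the maximal ideal and $k$ for the residue field, and we choose a non-zero $\pi\in\m$. The valuation need not be discrete.

We consider three families of Banach algebras over $K$:
\begin{enumerate}[(i)]
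\item For a finite-dimensional Lie algebra $\g$ over $K$, and a $K$-basis whose $R$-span $\g_R$ is a Lie subalgebra, we have the completed enveloping algebras
\[
U_n=\h{U_R(\pi^n\g_R)}\otimes_RK,
\]
where the hat denotes $\pi$-adic completion.
\item For $m\geq1$, we have the completed Weyl algebras
\[
\h{A_{m,n}}=K\langle x_1,\dots,x_m,y_1,\dots,y_m\rangle,\qquad y_i=\pi^n\partial/\partial x_i.
\]
\item For a finite extension $L$ of $\mathbb{Q}_p$ inside $K$ and a compact locally $L$-analytic group $G$, we have the Banach completions $D_r(G,K)$, $1/p\leq r<1$, of the distribution algebra \cite{ST}. As in \cite{Bode}, the norms are taken relative to an open normal $L$-uniform subgroup.
\end{enumerate}

Our aim is a new proof of the following result.

\begin{thm}[{\cite[Theorem 1.1]{Bode}}]\label{main}
\leavevmode
\begin{enumerate}[(i)]
\item If $n\geq1$, then $U_n$ is Auslander regular of global dimension $\dim_K\g$.
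\item If $n\geq1$, then $\h{A_{m,n}}$ is Auslander regular of global dimension $m$.
\item There are $r<1$ arbitrarily close to $1$ for which $D_r(G,K)$ is Auslander regular of global dimension $\dim_LG$.
\end{enumerate}
\end{thm}

Over a discretely valued field, the Auslander regularity of these algebras is due to Ardakov--Wadsley \cite[Theorem 3.3]{AW} in the first two cases, and to Schneider--Teitelbaum \cite[section 8]{ST} and Schmidt \cite{Schmidt} in the third. The only earlier proof for general $K$ that we know of is Bode's. It works over the non-Noetherian ring $R/\pi$, and develops versions of good filtrations, of Auslander regularity and of its ascent to polynomial rings within almost mathematics.

We work over $k$ instead. The apparent obstacle is that $\m^2=\m$ when the valuation is dense, so that successive approximation modulo $\m$ need not converge. However, finitely many congruences modulo $\m$ already hold modulo a single $\epsilon\in\m$. A Gr\"obner basis is a finite set which controls a whole submodule, so one $\epsilon$ serves for all elements of that submodule, and convergence is restored.

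To state the outcome, let $\A$ be a $\pi$-adically complete, $\pi$-torsionfree $R$-algebra. A \textbf{lattice} is a finitely generated $\pi$-torsionfree $\A$-module. Subscripts $k$ and $K$ denote base change from $R$, and the dimension of a module over a commutative ring is that of its support. Theorem \ref{main} will follow from the next two statements.

\begin{thm}\label{regular}
Suppose that $\A/\pi\A\cong(R/\pi)[X_1,\dots,X_d]$ as $R$-algebras. Then $\A_K$ is Auslander regular, and
\[
\gldim\A_K=d-\delta,\qquad\text{where }\ \delta=\min\{\dim\M_k:\M\text{ a non-zero left lattice}\}.
\]
\end{thm}

\begin{thm}[Bernstein's inequality]\label{bernstein}
Let $\A$ be the unit ball of $\h{A_{m,n}}$, with $n\geq1$. Then $\dim\M_k\geq m$ for every non-zero left lattice $\M$.
\end{thm}

Both are proved here from textbook algebra. The only further input is Ardakov's description of $D_r(G,K)$ as a crossed product, which is needed for part (iii) exactly as in \cite{Bode}.

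Several ingredients have precedents. The finite generation in Proposition \ref{division} is known: \cite[Corollary 2.15]{Bode} deduces it from a theorem of Raynaud--Gruson \cite{RG}. Our direct proof is in the tradition of the division theorems for Tate algebras and completed Weyl algebras, see \cite{CVV}, \cite{Narvaez}, \cite{Pangalos}. The comparison of Ext groups in section 3 is the classical one for filtered rings \cite[chapter III]{LVO}, and the appendix of \cite{Bode} also bounds the support of an Ext group by reducing modulo $\m$. The idea of proving Bernstein's inequality by a generic Noether normalization and an annihilator argument comes from \cite[section 7]{AW}, and was adapted to general $K$ in \cite{Bode}. Those proofs use a subspace $W$, its symplectic complement $W^\perp$, and the simplicity of the Weyl algebra. We arrange that $W=W^\perp$, which moves the argument into a commutative Tate algebra.

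The paper has the following structure.

In section 2, we show that saturated submodules of finite free $\A$-modules are finitely generated.

In section 3, we lift free resolutions from the residue field and prove Theorem \ref{regular}.

In section 4, we treat the three families in turn. The proof of Theorem \ref{bernstein} is given in the appendix.

\section{Lattices and Gr\"obner bases}
\subsection{Basic properties}
In sections 2 and 3, $\A$ is as in Theorem \ref{regular}, and we put $A=\A_K$ and $P=\A_k=k[X_1,\dots,X_d]$. The hypothesis passes to the opposite algebra, so all we prove for left modules holds for right modules as well. A bar denotes the reduction of an element modulo $\m$.

Every non-zero $\epsilon\in\m$ divides a power of $\pi$ and conversely. Hence the $\epsilon$-adic and $\pi$-adic topologies agree, and a $\pi$-torsionfree $R$-module is torsionfree, hence flat. Every element of $\m\A$ lies in some $\epsilon\A$ and is therefore topologically nilpotent. So $\m\A$ is contained in the Jacobson radical, and Nakayama's lemma applies to the reduction modulo $\m$ of finitely generated $\A$-modules.

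A family $(f_\mu)$ in a complete torsionfree $R$-module $\F$ is a \textbf{topological basis} if every element of $\F$ is uniquely of the form $\sum c_\mu f_\mu$ with $c_\mu\in R$ and $c_\mu\to0$. This holds as soon as $(f_\mu)$ reduces to an $R/\epsilon$-basis of $\F/\epsilon\F$ for some non-zero $\epsilon\in\m$. Indeed, expansions exist by successive approximation, and the coefficients of a relation are divisible by $\epsilon$, hence inductively by all its powers.

In particular, choose lifts $x_i\in\A$ of the $X_i$, write $x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$, and let $e_1,\dots,e_r$ be the standard basis of $\A^r$. Then the \textbf{monomials} $x^\alpha e_i$ form a topological basis of $\A^r$. We order them lexicographically by $(\alpha,i)$. This is a well-ordering which is preserved by adding a fixed vector to $\alpha$. The \textbf{leading monomial} of a non-zero element of $P^r$ or $(R/\epsilon)[X]^r$ is the largest monomial occurring in it.

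\subsection{Saturated submodules}
Call a submodule $\N\subseteq\A^r$ \textbf{saturated} if $\A^r/\N$ is $\pi$-torsionfree.

\begin{prop}\label{division}
A saturated submodule $\N\subseteq\A^r$ is finitely generated over $\A$, and is a direct summand of $\A^r$ as an $R$-module.
\end{prop}
\begin{proof}
Let $E$ be the set of leading monomials of the non-zero $\bar f$ with $f\in\N$. Since $P$ is Noetherian, there are $g_1,\dots,g_s\in\N$ such that $E$ consists of the multiples of the leading monomials of $\bar g_1,\dots,\bar g_s$.

Only finitely many coefficients of the $g_j$ are not divisible by $\pi$. So some $\epsilon\in\m$ divides $\pi$ and all those coefficients of the $g_j$ which lie in $\m$. In
\[
\A^r/\epsilon\A^r=(R/\epsilon)[X]^r,
\]
the image of $g_j$ then has the same leading monomial as $\bar g_j$, and its leading coefficient is a unit.

For each monomial $\mu\in E$, choose an element $f_\mu=x^\alpha g_j$ such that $\bar f_\mu$ has leading monomial $\mu$. For $\mu\notin E$, put $f_\mu=\mu$. Modulo $\epsilon$, each $f_\mu$ is a unit times $\mu$ plus a finite combination of smaller monomials. As the monomials are well-ordered, the $f_\mu$ form a basis modulo $\epsilon$, and hence a topological basis of $\A^r$. Thus
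\[
\A^r=\N'\oplus\C,
\]
where $\N'$ and $\C$ consist of the sums $\sum c_\mu f_\mu$ over $\mu\in E$ and over $\mu\notin E$, respectively. Collecting the terms that involve the same $g_j$ shows that $\N'\subseteq\sum\A g_j\subseteq\N$.

Suppose that $0\neq f\in\N\cap\C$. Divide $f$ by a coefficient of largest absolute value. The result still lies in $\N\cap\C$, since $\N$ is saturated. Its reduction is non-zero and involves no monomial from $E$, contradicting the definition of $E$. So $\N\cap\C=0$, and $\N=\N'=\sum\A g_j$.
\end{proof}

\begin{cor}\label{noeth}
The ring $A$ is Noetherian, and every lattice is $\pi$-adically separated.
\end{cor}
\begin{proof}
If $I$ is a one-sided ideal of $A$, then $I\cap\A$ is saturated, and its generators generate $I$. A lattice is of the form $\A^r/\N$ with $\N$ saturated, so it embeds in $\A^r$ as an $R$-module.
\end{proof}

\section{Auslander regularity of the generic fibre}
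\subsection{Definition and the polynomial case}
\begin{defn}
A two-sided Noetherian ring $B$ satisfies the \textbf{Auslander condition} if $\Ext^j_B(N,B)=0$ whenever $M$ is a finitely generated left or right $B$-module, $N$ is a submodule of $\Ext^i_B(M,B)$, and $j<i$. It is \textbf{Auslander regular} if it also has finite global dimension.
\end{defn}

The left and right global dimensions of such a ring agree, and can be computed on finitely generated modules. If $M\neq0$ is finitely generated of finite projective dimension $j$, then $\Ext^j_B(M,B)\neq0$, because $\Ext^j_B(M,-)$ is right exact and is non-zero on some finitely generated module.

We need three standard facts about a finitely generated $P$-module $Q$, with the convention $\dim0=-\infty$:
\begin{enumerate}[(a)]
\item $Q$ has a finite resolution by finite free modules.
\item $\dim\Ext^i_P(Q,P)\leq d-i$.
\item $\Ext^i_P(Q,P)=0$ for $i<d-\dim Q$.
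\end{enumerate}
The first is Hilbert's syzygy theorem. The second holds because the localization of $P$ at a prime of height less than $i$ has global dimension less than $i$. The third holds because $P$ is Cohen--Macaulay. See \cite[chapters 18 and 19]{Eisenbud}.

\subsection{Lifting from the residue field}
All three facts have analogues over $A$.

\begin{prop}\label{lift}
Let $\M$ be a left or right lattice, and let $M=\M_K$.
\begin{enumerate}[(i)]
\item $M$ has finite projective dimension over $A$.
\item Every submodule $N\subseteq\Ext^i_A(M,A)$ is of the form $\N_K$ for a lattice $\N$ with $\dim\N_k\leq d-i$.
\item $\Ext^i_A(M,A)=0$ for $i<d-\dim\M_k$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a resolution $F_\bullet\to\M_k$ as in (a), and lift $F_0\to\M_k$ to a map $\F_0\to\M$ with $\F_0$ finite free over $\A$. The lift is surjective by Nakayama's lemma. Its kernel is a lattice by Proposition \ref{division}, and reduces to $\ker(F_0\to\M_k)$ because $\M$ is flat over $R$. Repeating this, we reach a kernel whose reduction is zero, and which is therefore zero. So $F_\bullet$ lifts to a finite free resolution $\F_\bullet\to\M$, which proves (i).

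Let $(\C^\bullet,\partial)=\Hom_\A(\F_\bullet,\A)$. This is a complex of finite free modules such that $\C^\bullet_K$ computes $\Ext_A(M,A)$ and $\C^\bullet_k$ computes $\Ext_P(\M_k,P)$. Write $N=Z/B$ with
\[
B=\partial(\C^{i-1}_K)\subseteq Z\subseteq\ker(\partial:\C^i_K\to\C^{i+1}_K).
\]
The submodules $\B=B\cap\C^i$ and $\Z=Z\cap\C^i$ are saturated in $\C^i$. By Proposition \ref{division}, $\N=\Z/\B$ is a lattice, and $\N_K=N$. Since $\N$ and $\C^i/\Z$ are flat over $R$, we have $\B_k\subseteq\Z_k\subseteq\C^i_k$ and $\N_k=\Z_k/\B_k$. Moreover, $\partial(\C^{i-1})\subseteq\B$ and $\partial(\Z)=0$, so
\[
\partial(\C^{i-1}_k)\subseteq\B_k\subseteq\Z_k\subseteq\ker(\partial:\C^i_k\to\C^{i+1}_k).
\]
Hence $\N_k$ is a subquotient of $\Ext^i_P(\M_k,P)$, and (ii) follows from (b).

For (iii), take $N=\Ext^i_A(M,A)$. Then $\N_k=0$ by (c), so $\N=0$ by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
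The ring $A$ is Noetherian by Corollary \ref{noeth}. Any finitely generated $A$-module $M$ is of the form $\M_K$: take for $\M$ the $\A$-span of a finite generating set. If $N\subseteq\Ext^i_A(M,A)$, then $N=\N_K$ with $d-\dim\N_k\geq i$ by Proposition \ref{lift}.(ii). Applying Proposition \ref{lift}.(iii) to $\N$ gives $\Ext^j_A(N,A)=0$ for $j<i$, which is the Auslander condition.

Let $M\neq0$ be a finitely generated right $A$-module. Its projective dimension $j$ is finite by Proposition \ref{lift}.(i), so $\Ext^j_A(M,A)\neq0$. By Proposition \ref{lift}.(ii), there is a non-zero left lattice $\N$ with $\dim\N_k\leq d-j$. Thus $j\leq d-\delta$, and $\gldim A\leq d-\delta$.

Conversely, let $\M$ be a non-zero left lattice with $\dim\M_k=\delta$. Then $\Ext^j_A(\M_K,A)$ is non-zero for $j=\pd\M_K$, and is zero for $j<d-\delta$ by Proposition \ref{lift}.(iii). So $\gldim A\geq d-\delta$.
\end{proof}

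\section{Examples: the three families}
We now deduce Theorem \ref{main}. Throughout, $n\geq1$.

\subsection{Completed enveloping algebras}\label{env}
Let $\A=\h{U_R(\pi^n\g_R)}$ and $d=\dim_K\g$. By the PBW theorem, $U_R(\pi^n\g_R)$ is free over $R$, so $\A$ is $\pi$-torsionfree. The Lie algebra $\pi^n\g_R$ is abelian modulo $\pi$, so $\A/\pi\A$ is a polynomial ring over $R/\pi$ in $d$ variables. The trivial module $R$ is a lattice whose reduction has dimension zero. Hence $\delta=0$, and Theorem \ref{regular} gives Theorem \ref{main}.(i).

\subsection{Completed Weyl algebras}
The unit ball $\A$ of $\h{A_{m,n}}$ has the topological basis $x^\alpha y^\beta$, and
\[
[x_i,x_j]=[y_i,y_j]=0,\qquad[y_i,x_j]=\pi^n\delta_{ij}.
\]
So $\A/\pi\A$ is a polynomial ring over $R/\pi$ in $2m$ variables $X_i,Y_i$. With its natural action, $R\langle x_1,\dots,x_m\rangle$ is a lattice. Its reduction $k[X,Y]/(Y_1,\dots,Y_m)$ has dimension $m$, so $\delta=m$ by Theorem \ref{bernstein}. Theorem \ref{regular} now gives Theorem \ref{main}.(ii).

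\subsection{Norm-completed distribution algebras}
A uniform pro-$p$ open subgroup $H\subseteq G$ is \textbf{$L$-uniform} if its $\mathbb{Z}_p$-Lie algebra $L_H\subseteq\mathrm{Lie}(G)$ is an $\mathcal{O}_L$-submodule. There is such an $H$ which is normal in $G$ \cite[Lemma 2.2.4]{OS}. By the construction of the norms \cite[proof of Theorem 5.1]{ST},
\begin{equation}\label{cosets}
D_r(G,K)=\bigoplus_{g\in G/H}g\,D_r(H,K).
\end{equation}
Put $\kappa=1$ if $p$ is odd and $\kappa=2$ if $p=2$. Then $\mathcal{L}=R\otimes_{\mathcal{O}_L}p^{-\kappa}L_H$ is an $R$-Lie algebra which is free of rank $\dim_LG$. We quote the following description.

\begin{prop}[{\cite[Corollary 6.5.4, Theorem 6.5.11]{Ardakov}}]\label{structure}
Let $r_n=p^{-1/p^n}$ and $B=D_{1/p}(H^{p^n},K)$.
\begin{enumerate}[(i)]
\item $B\cong\h{U_R(p^n\mathcal{L})}\otimes_RK$.
\item The inclusion $H^{p^n}\subseteq H$ induces a continuous embedding $B\to D_{r_n}(H,K)$, and any set of representatives for $H/H^{p^n}$ is a basis of $D_{r_n}(H,K)$ as a left and as a right $B$-module.
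\end{enumerate}
\end{prop}

The next lemma is standard (compare \cite[Lemma 8.8]{ST} and \cite[Corollary 7.3]{Schmidt}). We include its proof.

\begin{lem}\label{crossed}
Let $B\subseteq D$ be $K$-algebras, let $G\to D^\times$ be a group homomorphism, and let $G'\subseteq G$ be a normal subgroup of finite index which maps into $B$. Suppose that $G$ normalizes $B$ and that $D=\bigoplus_{g\in G/G'}gB$. If $B$ is Auslander regular, then so is $D$, and $\gldim D=\gldim B$.
\end{lem}
\begin{proof}
As $D$ is finite free over $B$ on both sides, it is Noetherian. Let $M$ be a left $D$-module. Composition with the projection $D\to B$ is a natural isomorphism of right $B$-modules $\Hom_D(M,D)\to\Hom_B(M,B)$, whose inverse sends $\psi$ to $v\mapsto\sum_{g\in G/G'}g\psi(g^{-1}v)$. Applying it to a free resolution gives $\Ext^i_D(M,D)\cong\Ext^i_B(M,B)$. The same holds for right modules, so $D$ inherits the Auslander condition.

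The map $D\otimes_BM\to M$ has the $D$-linear section $v\mapsto[G:G']^{-1}\sum_{g\in G/G'}g\otimes g^{-1}v$, so $\pd_DM\leq\pd_BM$. Conversely, any left $B$-module $M'$ is a direct summand of $D\otimes_BM'$, so $\pd_BM'\leq\pd_D(D\otimes_BM')$.
\end{proof}

Take $D=D_{r_n}(G,K)$, $G'=H^{p^n}$ and $B$ as in Proposition \ref{structure}. By that proposition and \eqref{cosets}, $D=\bigoplus_{g\in G/G'}gB$. The open mapping theorem shows that $B$ is closed in $D$, so it is the closure of its dense subring $K[G']$. As $G'$ is normal in $G$, it follows that $G$ normalizes $B$. By subsection \ref{env} with $\pi=p$, the algebra $B$ is Auslander regular of global dimension $\dim_LG$. By Lemma \ref{crossed}, so is $D$. Since $r_n\to1$, this proves Theorem \ref{main}.(iii).

\appendix
\section{Bernstein's inequality via a Lagrangian subspace}
Write $k[X,Y]=k[X_1,\dots,X_m,Y_1,\dots,Y_m]$. We first show that the linear forms in a Noether normalization can be chosen to span a Lagrangian subspace.

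\begin{lem}\label{normalization}
Let $I\subseteq k[X,Y]$ be an ideal with $\dim k[X,Y]/I\leq m$. After a finite extension of $k$, which is not needed if $k$ is infinite, there is a symmetric $m\times m$ matrix $S$ over $k$ such that $k[X,Y]/I$ is finite over $k[Z_1,\dots,Z_m]$, where $Z_i=Y_i-\sum_jS_{ij}X_j$.
\end{lem}
\begin{proof}
Let $I'$ be the ideal generated by the top-degree forms of the elements of $I$. Over an algebraic closure of $k$, it defines a subvariety $V\subseteq\mathbb{P}^{2m-1}$ of dimension at most $m-1$. Let $\Sigma$ be the affine space of symmetric matrices, and consider
\[
\Gamma=\{([u:w],S)\in V\times\Sigma:\ w=Su\}.
\]
The fibre of $\Gamma$ over $[u:w]\in V$ is empty if $u=0$. If $u_j\neq0$, then the linear map $S\mapsto Su$ is surjective, as one sees already from the matrices supported in the $j$th row and column. The fibre then has codimension $m$ in $\Sigma$. Hence $\dim\Gamma<\dim\Sigma$, and we can choose $S$ outside the image of $\Gamma$. We can take it over $k$ if $k$ is infinite, and over a finite extension in any case.

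Now $I'+(Z_1,\dots,Z_m)$ has no projective zeros, so it contains all forms of degree at least some $e_0$. A form of degree $e\geq e_0$ is thus congruent modulo $I$ to $h_0+\sum Z_ih_i$, where all $h_i$ have degree less than $e$. By induction, the monomials of degree less than $e_0$ generate $k[X,Y]/I$ over $k[Z]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bernstein}]
Suppose that $\M$ is a non-zero left lattice with $\dim\M_k<m$, and apply Lemma \ref{normalization} to $I=\Ann\M_k$. If $k$ is finite, the required extension of $k$ is the residue field of a finite unramified extension $K'/K$. Its ring of integers $R'$ is finite free over $R$, with maximal ideal $\m R'$. Replacing $\A$ and $\M$ by $\A\otimes_RR'$ and $\M\otimes_RR'$ preserves our assumptions, so we may suppose that $S$ is defined over $k$.

Lift $S$ to a symmetric matrix $(s_{ij})$ over $R$, and set $z_i=y_i-\sum_js_{ij}x_j$. Then
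\[
[z_i,z_j]=\pi^n(s_{ij}-s_{ji})=0,\qquad[z_i,x_j]=\pi^n\delta_{ij}.
\]
So the commutative algebra $\T=R\langle z_1,\dots,z_m\rangle$ maps to $\A$, and in $\A$ we have
\begin{equation}\label{derivative}
[g,x_j]=\pi^n\,\partial g/\partial z_j\qquad\text{for }g\in\T.
\end{equation}

\emph{Step 1: $\M$ is finitely generated over $\T$.} Choose $v_1,\dots,v_r\in\M$ which generate $\M$ over $\A$ and whose reductions generate $\M_k$ over $k[Z]$. Put $\V=\sum\T v_i$, so that $\M=\V+\m\M$. The finitely many elements $x_jv_i$ lie in $\V+\epsilon\M$ for a single $\epsilon\in\m$ dividing $\pi$. The ring $\A/\epsilon\A$ is commutative, and is generated by the $x_j$ over the image of $\T$. Hence the image of $\V$ in $\M/\epsilon\M$ is an $\A$-submodule, and so $\M=\V+\epsilon\M$. As $\T$ is complete and $\M$ is separated (Corollary \ref{noeth}), successive approximation gives $\M=\V$.

\emph{Step 2: $\M$ is killed by some $g\in\T$ with $\bar g\neq0$.} The finite map $k[Z]\to k[X,Y]/I$ is not injective, since its target has dimension less than $m$. So there is $f\in\T$ with $\bar f\neq0$ and $f\M\subseteq\m\M$. By Step 1, $fv_i=\sum_lt_{il}v_l$ with $t_{il}\in\m\T$. Then $g=\det(f\delta_{il}-t_{il})$ kills $\M$, and $\bar g=\bar f^{\,r}\neq0$.

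\emph{Step 3: $\M$ is killed by a unit.} If an element of $\A$ kills $\M$, then so does its commutator with $x_j$. Since $\M$ is torsionfree over $R$ and $K$ has characteristic zero, \eqref{derivative} shows that $\M$ is killed by all the divided derivatives of $g=\sum c_\beta z^\beta$, that is, by
\[
g_\alpha=\frac{1}{\alpha!}\frac{\partial^\alpha g}{\partial z^\alpha}=\sum_{\beta\geq\alpha}\binom{\beta}{\alpha}c_\beta z^{\beta-\alpha}\in\T.
\]
Choose $\alpha$ of maximal total degree subject to $\bar c_\alpha\neq0$. Then $\bar g_\alpha=\bar c_\alpha\in k^\times$, so $g_\alpha$ is a unit of $\T$. Hence $\M=0$, a contradiction.
\end{proof}

\end{document}
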